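\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\congest}{\ensuremath{\mathsf{CONGEST}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\congestion}{\mathtt{c}}
\newcommand{\dilation}{\mathtt{d}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A Short Proof for Low-Congestion Shortcuts\\ in Constant Diameter Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kogan and Parter (PODC 2021) proved that in an $n$-vertex graph of constant diameter $D\ge 3$, low-congestion shortcuts of quality $\widetilde O(n^{(D-2)/(2D-2)})$ can be computed in $\widetilde O(n^{(D-2)/(2D-2)})$ rounds of the \congest\ model. Their construction samples edges at random, and most of their work goes into bounding its dilation.

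We give a short, self-contained proof of this theorem. The dilation bound follows from one lemma, which brings two balls one step closer to each other and is applied $D-2$ times. It needs no auxiliary graph and no recursion on paths, and it covers even and odd $D$ together. The algorithm is a randomized flood that is not told $D$. The proof also yields the slightly better quality $O((n\log n)^{(D-2)/(2D-2)})$.
\end{abstract}

\section{Introduction}
Low-congestion shortcuts were introduced by Ghaffari and Haeupler \cite{GH16} as a tool for global problems in the \congest\ model \cite{Pel00}. In this model the $n$ nodes of a graph $G=(V,E)$ have distinct $O(\log n)$-bit identifiers and work in synchronous rounds. In a round, $O(\log n)$ bits can cross each edge in each direction.

\begin{defn}[\cite{GH16}]
Let $S_1,\dots,S_\ell\subseteq V$ be disjoint sets, called \emph{parts}, each inducing a connected subgraph. Subgraphs $H_1,\dots,H_\ell$ of $G$ form a \emph{shortcut} with \emph{congestion} $\congestion$ and \emph{dilation} $\dilation$ if
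\begin{enumerate}
\item every graph $G[S_i]\cup H_i$ has diameter at most $\dilation$, and
\item no edge belongs to more than $\congestion$ of these graphs.
\end{enumerate}
The \emph{quality} of the shortcut is $\congestion+\dilation$.
\end{defn}

Quality $O(D+\sqrt n)$ is attainable in every graph of diameter $D$ \cite{GH16}. For constant $D\geq 3$ the right bound is smaller. Let
\[
k_D=n^{(D-2)/(2D-2)}.
\]
The lower bounds for the minimum spanning tree (MST) problem of Lotker, Patt-Shamir and Peleg \cite{LPP06}, Elkin \cite{Elk04} and Das Sarma et al.\ \cite{SHK12} show that quality $\widetilde\Omega(k_D)$ is sometimes necessary.\footnote{The notation $\widetilde O,\widetilde\Omega$ suppresses polylogarithmic factors. An event holds \emph{w.h.p.} if its probability is at least $1-n^{-c}$ for a constant $c$ that may be prescribed freely. Hidden constants may depend on $c$ and $D$.} Kitamura, Kitagawa, Otachi and Izumi \cite{KKOI19} matched this for $D\in\{3,4\}$. Kogan and Parter \cite{KP21} then matched it for every constant $D$, with quality $O(k_D\log n)$ in $O(k_D\log^2 n)$ rounds. We know of no other proof for $D\ge5$.

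\paragraph{Our Results:} We give a simpler proof of the theorem of Kogan and Parter, with slightly smaller logarithmic factors. The input and output conventions are those of \cite{GH16,KP21}. Each part $S_i$ has a leader $v_i\in S_i$ whose identifier is known throughout $S_i$. At the end, each node knows which of its edges belong to which $H_i$.

\begin{thm}\label{thm:main}
Let $D\ge3$ be a constant. There is a randomized \congest\ algorithm that, given any $n$-vertex graph of diameter $D$ and any collection of parts, w.h.p.\ computes a shortcut of quality
\[
O\big((n\log n)^{(D-2)/(2D-2)}\big)=\widetilde O(k_D)
\]
in $O\big((n\log n)^{(D-2)/(2D-2)}\log n\big)=\widetilde O(k_D)$ rounds. The nodes need not know $D$.
\end{thm}

The dilation analysis of \cite{KP21} builds layered auxiliary graphs, samples their BFS trees (\emph{shortcut trees}), and studies a special class of walks in them. Two stages of such trees shorten one half of a given path, and a recursion handles the other half. For odd $D$ the argument is adapted to a subdivision of $G$. We replace all of this by one invariant, kept for \emph{all pairs} $s,t$ of a part at once: a ball around $s$ and a ball around $t$, both taken in the sampled graph, are close to each other in $G$. The invariant itself supplies many distinct edges that would bring the balls closer, and a fresh sample contains one of them (Lemma~\ref{lem:step}).

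The algorithm is also simpler. It does not number the parts, share randomness, or call a scheduling theorem. Apart from BFS and aggregation over a tree, the proof of Theorem~\ref{thm:main} uses only a Chernoff bound.

\paragraph{Earlier ideas that we use.} The sampling construction is that of \cite{KP21}, which extends the one for $D=3$ in \cite{KKOI19}. From \cite{KP21} we also take the plan of advancing from both ends with one independent sample per step, and the use of random delays and of guessing with verification. A one-ended form of the advance appears earlier in work of Chuzhoy, Parter and Tan \cite{CPT20}. They show that adding a $p$-sample of a spanning tree of depth $D$ to a connected graph w.h.p.\ brings its diameter down to $O(\log n/p)^D$. The quadratic count that finishes our argument for odd $D$ extends the idea behind the case $D=3$ in \cite{KKOI19}. Packing disjoint balls at increasing distances from a vertex is folklore, and random delays go back to Leighton, Maggs and Rao \cite{LMR94}. Our contribution is the all-pairs invariant and the short induction that it permits.

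\section{The Shortcut Algorithm}\label{sec:alg}
The construction has one integer parameter $k\ge1$. Call a part \emph{large} if it has more than $k$ vertices, and \emph{small} otherwise. There are at most $n/k$ large parts. A small part has diameter less than $k$ and receives $H_i=\emptyset$. An edge \emph{touches} a set if at least one of its endpoints lies in the set. Let
\[
p=\min\{1,\,k^2/n\}.
\]

\paragraph{Centralized construction.} For a large part $S_i$, let $F_i$ contain every edge that touches $S_i$, and every other edge independently with probability $p$. An edge is sampled by at most $pn/k\le k$ parts in expectation. Section~\ref{sec:dilation} shows that, once $k$ slightly exceeds $k_D$, w.h.p.\ all of $S_i$ lies within distance $k$ of $v_i$ in $F_i$. It is therefore enough to explore $F_i$ from $v_i$ to depth $k$.

\paragraph{Distributed implementation.} The nodes carry out this exploration directly, and toss the coins as they go. First, in $O(D)$ rounds, they build a BFS tree $T$ of $G$, learn $n$ and the depth of $T$, and tell their neighbors who their leaders are \cite{Pel00}. A \emph{trial} with parameter $k$ then has three steps.

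\begin{enumerate}
\item \textbf{Count.} Each leader $v_i$ grows a BFS tree in $G[S_i]$, stopped at depth $k$, and counts its vertices. The tree either spans $S_i$ or has more than $k$ vertices, so $v_i$ learns whether $S_i$ is large.

\item \textbf{Flood.} This step has $2k$ phases of $\Theta(\log n)$ rounds each. The leader $v_i$ of each large part picks a uniformly random phase $\delta_i\in\{1,\dots,k\}$ and creates a token holding its identifier and a hop count. The leader is regarded as reached after $0$ hops. A node first reached after $j<k$ hops forwards the token in phase $\delta_i+j$. It sends the token over every incident edge that touches $S_i$, and over every other incident edge independently with probability $p$. Let $H_i$ consist of all edges that this token crosses.

\item \textbf{Check.} The trial \emph{succeeds} if every node of every part was reached from its own leader in Step 1 or Step 2. The nodes decide this by aggregation over $T$.
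\end{enumerate}

A trial takes $O(k\log n+D)$ rounds, and both endpoints of an edge know which tokens crossed it. If the trial succeeds, every vertex of $G[S_i]\cup H_i$ is within distance $k$ of $v_i$ in that graph, so the dilation is at most $2k$.

Tokens that do not fit into their phase are dropped. We analyze the flood as if none were dropped. The next lemma shows that w.h.p.\ this is what happens, provided the constant in the phase length is large enough.

\paragraph{The congestion argument.} We use the following Chernoff bound \cite[Theorem 4.4]{MU05}: if $Z$ is a sum of independent indicator variables and $y\ge 6\,\mathbb{E}Z$, then $\Pr[Z\ge y]\le 2^{-y}$.

\begin{lem}\label{lem:congestion}
In a trial with $k\le 2n$, w.h.p.\ every edge carries $O(\log n)$ tokens in each phase and $O(k+\log n)$ tokens in total.
\end{lem}
\begin{proof}
Fix an edge and a direction. The edge touches at most two parts, which contribute at most two tokens. The token of any other large part $S_i$ crosses it with probability at most $p$. The delay $\delta_i$ is independent of the coins and only shifts the flood in time, so this token crosses in a given phase with probability at most $p/k$. There are at most $n/k$ large parts, and their floods are independent. The expected number of such tokens is thus at most $pn/k\le k$ in total, and at most $1$ in each phase. Apply the Chernoff bound, and take a union bound over the edges, directions and phases.
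\end{proof}

Tossing the coins during the exploration does not change what is explored.

\begin{lem}\label{lem:flood}
The set of nodes reached by the token of a large part $S_i$ has the same distribution as the ball of radius $k$ around $v_i$ in $(V,F_i)$.
\end{lem}
\begin{proof}
Compare the layers $L_0=\{v_i\},L_1,\dots,L_k$ of the flood with the BFS layers of $(V,F_i)$. In both processes, $L_0,\dots,L_j$ are determined by coins of edges that touch $L_0\cup\dots\cup L_{j-1}$. Given these layers, the edges from $L_j$ to unreached nodes are therefore still independent. Each is used with probability $1$ if it touches $S_i$ and with probability $p$ otherwise, and the far ends of the used edges form $L_{j+1}$. The lemma follows by induction on $j$.
\end{proof}

\paragraph{Choosing $k$ without knowing $D$.} The algorithm runs trials with $k=1,2,4,\dots$ and outputs the subgraphs $H_i$ of the first trial that succeeds. A trial with $k\ge n$ has no large parts and always succeeds, so $k\le 2n$ throughout.

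\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma$ be the constant of Theorem~\ref{thm:dilation} below, and put
\[
K=\max\big\{D,\ 2(\gamma n\ln n)^{(D-2)/(2D-2)}\big\}.
\]
Consider a trial with $k\ge K$ and a large part $S_i$. If $p=1$, then $F_i=E$, and all of $S_i$ is within distance $D\le k$ of $v_i$. Otherwise $p=k^2/n$. By Theorem~\ref{thm:dilation}, w.h.p.\ all of $S_i$ is within $F_i$-distance
\[
2\left(\frac{\gamma\ln n}{p}\right)^{(D-2)/2}=\frac{2(\gamma n\ln n)^{(D-2)/2}}{k^{D-2}}\le\frac{K^{D-1}}{k^{D-2}}\le k
\]
of $v_i$. By Lemmas~\ref{lem:congestion} and~\ref{lem:flood} and a union bound over the parts, the trial succeeds w.h.p.

So w.h.p.\ the algorithm stops at some $k<2K$, and the conclusion of Lemma~\ref{lem:congestion} holds in all of its $O(\log n)$ trials. The dilation is then at most $4K$. An edge lies in at most one $G[S_i]$, so the congestion is $O(K+\log n)=O(K)$. Summing $O(k\log n+D)$ over the trials gives $O(K\log n)$ rounds.
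\end{proof}

\section{Dilation Argument}\label{sec:dilation}
Fix a set $S\subseteq V$ with $G[S]$ connected, and let $F_0$ be the set of edges that touch $S$. For $F\subseteq E$, let $\dist_F$ be the distance in $(V,F)$, and let $B_F(v,r)=\{u:\dist_F(v,u)\le r\}$. For vertex sets $X$ and $Y$, let $\dist_G(X,Y)$ be the length of a shortest path in $G$ from a vertex of $X$ to a vertex of $Y$.

\begin{thm}\label{thm:dilation}
Let $G$ have diameter $D\ge3$, let $0<p\le1$ and $c\ge1$, and put $\gamma=36(c+3)D$. Obtain $F$ from $F_0$ by adding each edge of $G$ independently with probability $p$. With probability at least $1-n^{-c}$,
\[
\dist_F(s,t)\le 2\left(\frac{\gamma\ln n}{p}\right)^{(D-2)/2}\qquad\text{for all } s,t\in S.
\]
\end{thm}

\paragraph{High-level description of the argument.} We watch the gap in $G$ between an $F$-ball around $s$ and an $F$-ball around $t$. With radius $1$ the gap is at most $D-2$. Enlarging one ball by a factor of about $\log n/p$ makes room in it for that many disjoint balls of the old radius. Each of these offers its own edge towards the other side, and w.h.p.\ one such edge is sampled. The gap then drops by one. The two sides take turns. If a single unit of gap is left over, every \emph{pair} of small balls offers its own edge, so a factor of about $\sqrt{\log n/p}$ on each side is enough.

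\subsection{Closing the Gap Between Two Balls}
\begin{defn}
Let $a,b\ge1$ and $g\ge0$ be integers. An edge set $F$ with $F_0\subseteq F\subseteq E$ is \emph{$(a,b,g)$-linked} if
\[
\dist_G\big(B_F(s,a),\,B_F(t,b)\big)\le g\qquad\text{for all } s,t\in S.
\]
\end{defn}

Since $s$ and $t$ can be exchanged, the definition is symmetric in $a$ and $b$. The connectivity of $S$ is used only in the following observation.

\begin{obs}\label{obs:pack}
Let $F_0\subseteq F\subseteq E$, let $s\in S$, and let $a,\alpha\ge1$ be integers. If $B_F(s,3\alpha a-1)$ does not contain all of $S$, then it contains $\alpha$ pairwise disjoint balls $B_F(x,a)$ with centers $x\in S$.
\end{obs}
\begin{proof}
Walk in $G[S]$ from $s$ to a vertex outside the ball. All edges of the walk are in $F$, so $\dist_F(s,\cdot)$ changes by at most $1$ per step. It therefore takes each of the values $0,3a,\dots,3(\alpha-1)a$. Choose one center for each value. The centers are at $F$-distance at least $3a$ from each other, and their balls lie in $B_F(s,3\alpha a-2a)$.
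\end{proof}

\begin{lem}\label{lem:step}
Let $\alpha,\beta,g$ be positive integers, at least one of which equals $1$. Let $F$ be a fixed $(a,b,g)$-linked set, and let $R$ contain each edge of $G$ independently with probability $q$. Then $F\cup R$ is $(3\alpha a,\,3\beta b,\,g-1)$-linked with probability at least $1-n^2(1-q)^{\alpha\beta}$.
\end{lem}
\begin{proof}
By symmetry, assume that $\beta=1$ or $g=1$. Fix $s,t\in S$, and let
\[
X=B_F(s,3\alpha a-1),\qquad Y=B_F(t,3\beta b-1).
\]
If $\dist_G(X,Y)\le g-1$, this pair already satisfies the conclusion. So assume $\dist_G(X,Y)\ge g$. Then $X$ and $Y$ are disjoint, and in particular $t\notin X$ and $s\notin Y$. Observation~\ref{obs:pack} gives disjoint $F$-balls $X_1,\dots,X_\alpha\subseteq X$ of radius $a$, and disjoint $F$-balls $Y_1,\dots,Y_\beta\subseteq Y$ of radius $b$, all centered in $S$.

For all $i$ and $j$ we have $\dist_G(X_i,Y_j)\le g$, because $F$ is $(a,b,g)$-linked. Equality holds because $\dist_G(X,Y)\ge g$. Let $e_{ij}$ be the first edge of a shortest path in $G$ from $X_i$ to $Y_j$. One endpoint of $e_{ij}$ lies in $X_i$. The other, $w_{ij}$, is at distance $g-1$ from $Y_j$, and hence lies outside $X$.

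The $\alpha\beta$ edges $e_{ij}$ are distinct. Indeed, the only endpoint of $e_{ij}$ in $X$ determines $i$. If $\beta=1$ there is only one $j$, and if $g=1$ then $w_{ij}\in Y_j$ determines $j$.

These edges were chosen without looking at $R$, so $R$ misses all of them with probability $(1-q)^{\alpha\beta}$. If $R$ contains some $e_{ij}$, then $w_{ij}\in B_{F\cup R}(s,3\alpha a)$, and $w_{ij}$ is within $G$-distance $g-1$ of $Y\subseteq B_{F\cup R}(t,3\beta b)$, as required. A union bound over the pairs $s,t$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dilation}}
Let $\lambda=\big\lceil\sqrt{(c+3)D\ln n/p}\,\big\rceil$, so that $3\lambda\le\sqrt{\gamma\ln n/p}$. Define $q\in(0,1]$ by $(1-q)^{D-2}=1-p$. Then $F$ is distributed as $F_0\cup R_1\cup\dots\cup R_{D-2}$, where the $R_j$ are independent and each contains every edge independently with probability $q$.

The set $F_0$ is $(1,1,D-2)$-linked, since the first and last edges of a shortest path between two vertices of $S$ touch $S$. Add $R_1,\dots,R_{D-2}$ one at a time. Each time, condition on the earlier samples and apply Lemma~\ref{lem:step}, with $g=D-2,\dots,1$ in turn. Take $(\alpha,\beta)$ to be alternately $(\lambda^2,1)$ and $(1,\lambda^2)$, except that for odd $D$ the last application, in which $g=1$, uses $(\lambda,\lambda)$. In either case the $\alpha$'s multiply to $\lambda^{D-2}$, and so do the $\beta$'s.

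Every application has $\alpha\beta=\lambda^2$, so it fails with probability at most
\[
n^2(1-p)^{\lambda^2/(D-2)}\le n^2e^{-p\lambda^2/D}\le n^{-c-1}.
\]
There are fewer than $n$ applications. Hence, with probability at least $1-n^{-c}$, the set $F$ is $(r,r,0)$-linked for $r=(3\lambda)^{D-2}$. This says that $B_F(s,r)$ meets $B_F(t,r)$ for all $s,t\in S$, so
\[
\dist_F(s,t)\le 2r\le 2(\gamma\ln n/p)^{(D-2)/2}.
\]
This proves Theorem~\ref{thm:dilation}, and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Applications to Distributed Optimization}
The consequences drawn in \cite{KP21} use shortcuts only through their quality and construction time, so they follow from Theorem~\ref{thm:main} in the same way. We record the two main ones.

\begin{fact}[{\cite[Theorems 6.1.2 and 7.6.1]{Gha17}}]
Suppose that in every graph of some family, and for every partition into connected parts, a shortcut of quality $Q$ can be computed in $\widetilde O(Q)$ rounds. Then in these graphs an MST, and a $(1+\epsilon)$-approximate minimum cut for any constant $\epsilon>0$, can be computed w.h.p.\ in $\widetilde O(Q)$ rounds.
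\end{fact}

\begin{cor}[\cite{KP21}]
In $n$-vertex graphs of constant diameter $D\ge3$, an MST and a $(1+\epsilon)$-approximate minimum cut can be computed w.h.p.\ in $\widetilde O(n^{(D-2)/(2D-2)})$ rounds.
\end{cor}

\end{document}
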